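\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wt}{\widetilde}

\title{Ribbon concordance of fibered knots and retractions of cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Agol--Ren that a ribbon predecessor of a fibered knot $K$ has no larger simplicial volume or dilatation than $K$, and that $K$ has finitely many such predecessors. The volume inequality comes from one identity between singular chains, with no bounded cohomology. Finiteness comes from an induction on genus that examines only the outermost piece of the monodromy. The proofs apply to strongly homotopy-ribbon concordances in any homotopy $I\times S^3$.
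\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ribbon concordances of fibered knots}
Let $J,K$ be knots in $S^3$, with exteriors $E_J,E_K$. We write $J\le K$ if there is a \textit{ribbon concordance} from $J$ to $K$, that is, a smooth annulus in $I\times S^3$ joining them on which the height function is Morse without local maxima. The exterior of such an annulus is built from $I\times E_J$ with $1$- and $2$-handles. More generally, we write $J\le_hK$ if some concordance from $J$ to $K$ in a homotopy $I\times S^3$ has an exterior built in this way. Such a concordance is called \textit{strongly homotopy-ribbon}.

Gordon \cite{Gor81} introduced the relation $\le$, and Agol \cite{Ago22} showed that it is a partial order. Two questions ask in what sense this order measures complexity. In the first, $\|S^3\backslash K\|$ is the simplicial volume, the Gromov norm of the fundamental class of $(E_K,\partial E_K)$.

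\begin{Que}[{\cite[Question~6.4]{Gor81}}]
Is $\|S^3\backslash K\|$ a monotone function of $K$ with respect to $\le$?
\end{Que}

\begin{Que}[\cite{BS25}]
Is the set of predecessors of a knot always finite?
\end{Que}

Agol--Ren \cite[Theorems~1.4--1.6]{AR26} settled both questions for fibered knots, and proved a companion inequality for dilatations. We reprove their three theorems in the stronger form, also noted in \cite{AR26}, where $\le$ is replaced by $\le_h$.

\begin{Thm}\label{thm:volume}
Let $K$ be fibered. Every $J\le_hK$ satisfies $\|S^3\backslash J\|\le\|S^3\backslash K\|$.
\end{Thm}

The \textit{dilatation} $\lambda(\phi)$ of a surface homeomorphism $\phi$ is the largest stretch factor of a pseudo-Anosov piece in its Nielsen--Thurston decomposition, and is $1$ if all pieces are periodic. Stretch factors of permuted pieces are normalized so that $\lambda(\phi^n)=\lambda(\phi)^n$ for $n\ge1$. For a fibered knot $K$ with monodromy $\phi_K\colon F_K\to F_K$, set $\lambda(K)=\lambda(\phi_K)$. Predecessors of fibered knots are fibered \cite{Sil92,Koc06}; see Lemma~\ref{lem:free}.

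\begin{Thm}\label{thm:dilatation}
Let $K$ be fibered. Every $J\le_hK$ satisfies $\lambda(J)\le\lambda(K)$.
\end{Thm}

\begin{Thm}\label{thm:finite}
Let $K$ be fibered. The set of knots $J\le_hK$ is finite.
\end{Thm}

By Floer-theoretic methods, Baldwin--Sivek \cite{BS25} obtained related bounds on volume and dilatation, and Baldwin--Hanselman--Sivek \cite{BHS26} showed that an arbitrary knot has finitely many fibered predecessors. The second half of \cite{AR26} gives an algorithm for listing minimal compressions of a surface homeomorphism. That is a separate result, which we neither use nor reprove.

\subsection{Retractions and boundary twisting}
The only consequence of the concordance that we need, beyond the surjectivity of $\pi_1E_K$ onto the group of its exterior $X$, is the following. Tildes denote preimages in the infinite cyclic cover of $X$.

\begin{Thm}\label{thm:retraction}
If $K$ is fibered and $X$ is the exterior of a strongly homotopy-ribbon concordance from $J$ to $K$, then $\wt X$ retracts onto $\wt E_J$.
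\end{Thm}

This is the homotopy-theoretic content of the compression theorem that Agol--Ren deduce from Casson--Gordon \cite{CG83}, and the idea of exploiting a retraction is theirs. We derive it from Kochloukova's theorem \cite{Koc06}, which is needed in any case to see that $J$ is fibered.

The retraction is not required to commute with the deck group. In \cite{AR26} this is overcome by doubling, passing to bounded cohomology, and checking that Gromov's averaging operator \cite{Gro82} is natural. We instead retract $n$ consecutive lifts of a fundamental cycle at once. The error is confined to the two ends and disappears on dividing by $n$. Our proof of Theorem~\ref{thm:dilatation} is essentially that of \cite{AR26}.

Theorem~\ref{thm:finite} then follows from a purely $3$-dimensional statement.

\begin{Thm}\label{thm:bounded}
For all $g\ge0$ and $\Lambda\ge1$, only finitely many fibered knots in $S^3$ have genus at most $g$ and dilatation at most $\Lambda$.
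\end{Thm}

The first finiteness proof in \cite{AR26} bounds every JSJ piece of $E_J$ and every gluing. It uses the classification of Seifert pieces, Alexander polynomials, the Thurston norm, Fox re-embedding, and the surgery theorems of Gordon--Luecke and Wu. The second rests on the classification of minimal compressions. We remove the outermost piece and induct on the companions, a scheme also found in \cite{BHS26}. A single slope, the meridian of $J$, then has to be controlled, and the bound of Gabai and Kazez--Roberts on fractional Dehn twist coefficients leaves at most two choices for it. Homology determines the other slopes. No distinction between hyperbolic and Seifert pieces is needed.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} constructs the retraction. Section~\ref{sec:volume} contains the proof of Theorem~\ref{thm:volume}, and Section~\ref{sec:dilatation} that of Theorem~\ref{thm:dilatation}. Theorems~\ref{thm:bounded} and~\ref{thm:finite} are proved in Section~\ref{sec:finite}.

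\section{Preliminaries}\label{sec:prelim}
Fix a fibered knot $K$ and a strongly homotopy-ribbon concordance from $J$ to $K$, with exterior $X$. Then $\partial X=E_J\cup V\cup E_K$ with $V\cong I\times T^2$, and $X$ has the homology of a circle, with $H_1$ generated by a meridian. Let $p\colon\wt X\to X$ be the infinite cyclic cover, let $t$ generate its deck group, and put $N=\pi_1\wt X$, the commutator subgroup of $\pi_1X$.

Read upside down, the handles of $X$ have index $2$ and $3$. Hence $\pi_1E_K\to\pi_1X$ is onto, and on commutator subgroups we get a surjection
\begin{equation}\label{eq:onto}
\pi_1F_K=\pi_1\wt E_K\twoheadrightarrow N.
\end{equation}
The map $\pi_1E_J\to\pi_1X$ is injective by \cite[Lemma~3.1]{Gor81}, whose proof uses only the handle structure and the homology of $X$.

The next two lemmas are known, and we include their proofs for completeness.

\begin{Lem}\label{lem:free}
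The group $N$ is free of finite rank, and $J$ is fibered.
\end{Lem}
\begin{proof}
Kochloukova \cite{Koc06} proved that if a group has deficiency one, abelianization $\Z$, and finitely generated commutator subgroup, then the commutator subgroup is free. This applies to $\pi_1X$ by \eqref{eq:onto}, since $X$ is homotopy equivalent to a finite $2$-complex of Euler characteristic zero.

Cut $E_J$ along a Seifert surface of minimal genus, and exhaust $\wt E_J$ by unions $Y_1\subset Y_2\subset\cdots$ of consecutive copies of the result. Each $Y_n$ is aspherical and $\pi_1$-injective, with $\chi(Y_n)=1-2g(J)$. So the groups $\pi_1Y_n$ form an ascending chain of subgroups of rank $2g(J)$ in $N$. In a free group, an ascending chain of subgroups of bounded rank is eventually constant \cite{Tak51}. Thus $\pi_1\wt E_J$ is finitely generated, and $J$ is fibered by Stallings' theorem \cite{Sta62}.
\end{proof}

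\begin{Lem}\label{lem:handlebody}
Let $H$ be a handlebody whose boundary is divided by a circle into two surfaces $P$ and $Q$. If $\pi_1Q\to\pi_1H$ is onto, then $H$ retracts onto $P$.
\end{Lem}
\begin{proof}
We induct on the genus of $H$. We may assume that $P$ is not a disk, as a disk is an absolute retract. If $\pi_1Q\to\pi_1H$ is an isomorphism, then $(H,Q)\cong(I\times Q,\{0\}\times Q)$ by \cite[Theorem~10.2]{Hem76}, and we are done.

Otherwise the loop theorem gives an essential disk in $H$ with boundary in $Q$. Cut along it, let $H'$ be the resulting handlebody that contains $P$, and put $Q'=\overline{\partial H'\backslash P}$. The rest of $H$ is attached along one or two disks, which lie in a single disk of $Q'$. Mapping the rest of $H$ into that disk gives a retraction $H\to H'$ carrying $Q$ into $Q'$. Hence $\pi_1Q'\to\pi_1H'$ is onto, and $H'$ retracts onto $P$ by induction.
\end{proof}

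\begin{proof}[Proof of Theorem~\ref{thm:retraction}]
The fibrations of $E_J$ and $E_K$ join up across $V$. So $\partial\wt X\cong\R\times\Sigma$, where $\Sigma$ is a closed surface of genus $g=g(J)+g(K)$ made of $F_J$, $F_K$ and an annulus between them.

The infinite cyclic cover of a compact oriented $4$-manifold with the homology of a circle satisfies $3$-dimensional Poincar\'e--Lefschetz duality over $\Q$ \cite[Assertion~5 and Section~4]{Mil68}. In the exact sequence
\[
H_2(\wt X,\partial\wt X;\Q)\to H_1(\Sigma;\Q)\to H_1(\wt X;\Q),
\]
both outer terms therefore have dimension $\operatorname{rank}N$. Hence $\operatorname{rank}N\ge g$.

As in \cite{Jac69}, realize $\pi_1\Sigma\to N$ by a map from $\Sigma$ to a wedge of circles, transverse to the midpoint of each circle. The preimage of the midpoints is a family of disjoint simple closed curves. Add further disjoint curves until all complementary regions are planar. Every curve of the family is trivial in $N$, since it maps either to a midpoint or to the contractible complement of the midpoints. Attaching $2$-handles along these curves and filling in the resulting spheres gives a handlebody $H$ with $\partial H=\Sigma$, and $\pi_1\Sigma\to N$ factors through $\pi_1H$.

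By \eqref{eq:onto}, the map $\pi_1H\to N$ is a surjection from a free group of rank $g$ to one of rank at least $g$, so it is an isomorphism. Now \eqref{eq:onto} says that $\pi_1F_K\to\pi_1H$ is onto, and Lemma~\ref{lem:handlebody} retracts $H$ onto $F_J$. This gives a left inverse to $\pi_1\wt E_J\to N$. Since $\wt E_J$ is aspherical, the map $\wt E_J\cup\wt V\to\wt E_J$ collapsing the collar $\wt V$ extends over $\wt X$.
\end{proof}

Note that the proof gives a retraction of pairs
\[
r\colon(\wt X,\wt V)\to(\wt E_J,\partial\wt E_J).
\]
Composing \eqref{eq:onto} with $r_*$ gives a surjection $\pi_1F_K\to\pi_1F_J$, so
\begin{equation}\label{eq:genus}
g(J)\le g(K).
\end{equation}

\section{Monotonicity of simplicial volume}\label{sec:volume}
We work directly with real singular chains. The group $C_*(X,V)$ has a basis consisting of the singular simplices not contained in $V$. Let $|\cdot|$ be the $\ell^1$-norm in this basis. The \textit{Gromov norm} of a homology class is the infimum of $|z|$ over the cycles $z$ representing it.

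\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Let $y$ and $z$ be relative fundamental cycles of $E_J$ and $E_K$. Since $X$ is an oriented cobordism between these manifolds, we have $z=y+\partial u$ in $C_*(X,V)$ for some $4$-chain $u$. Choose a lift of each simplex of $y,z,u$ to obtain chains $\tilde y,\tilde z,\tilde u$ in $C_*(\wt X,\wt V)$, with $\tilde y$ supported in $\wt E_J$ and $|\tilde z|=|z|$.

The deck group permutes the basis of $C_*(\wt X,\wt V)$ freely, so the kernel of $p_*$ is the image of $t-1$. Hence there is a finite chain $b$ with
\[
\tilde z-\tilde y-\partial\tilde u=(t-1)b.
\]
Multiplying by $s_n=1+t+\cdots+t^{n-1}$ gives
\begin{equation}\label{eq:telescope}
s_n\tilde z-(t^n-1)b=s_n\tilde y+\partial(s_n\tilde u).
\end{equation}

Apply the chain map $(p\circ r)_*\colon C_*(\wt X,\wt V)\to C_*(E_J,\partial E_J)$, which does not increase norms. Since $r$ fixes $\wt E_J$, each $t^k\tilde y$ is sent to $y$. So the right side of \eqref{eq:telescope} becomes $ny$ plus a boundary, a cycle representing $n$ times the fundamental class of $E_J$. The left side has norm at most $n|z|+2|b|$. Therefore
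\[
n\,\|S^3\backslash J\|\le n|z|+2|b|.
\]
Divide by $n$, let $n\to\infty$, and take the infimum over $z$.
\end{proof}

\begin{Rmk}
The sum $s_n$ is the F\o lner form of the amenability of $\Z$, which enters \cite{AR26} through bounded cohomology. A related description of the simplicial volume of a mapping torus, as a stable filling norm, is due to Bertolotti--Frigerio \cite{BF24}.
\end{Rmk}

\section{Monotonicity of dilatation}\label{sec:dilatation}
Dilatation can be read off from the growth of loops. Let $\phi$ be an orientation-preserving homeomorphism of a compact connected oriented surface $F$ with a Riemannian metric, and let $\ell(\alpha)$ be the least length of a loop freely homotopic to $\alpha$. It is classical that
\begin{equation}\label{eq:growth}
\lambda(\phi)=\sup_\alpha\,\limsup_{n\to\infty}\big(1+\ell(\phi^n\alpha)\big)^{1/n},
\end{equation}
where $\alpha$ runs over all loops in $F$; compare \cite[Theorem~5]{Thu88} and \cite[Lemma~5.1]{AR26}.

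We recall the reason, using \cite[Expos\'es~10--12]{FLP79}. An essential nonperipheral simple closed curve in a pseudo-Anosov piece grows at the rate given by the stretch factor of that piece. So the right side of \eqref{eq:growth} is at least $\lambda(\phi)$. Conversely, its logarithm is at most the topological entropy of any map isotopic to $\phi$. Take the Nielsen--Thurston representative, chosen to preserve a product foliation by circles on the reducing annuli. These annuli and the periodic pieces carry no entropy, and the entropy of a pseudo-Anosov piece is the logarithm of its stretch factor. So this representative has entropy $\log\lambda(\phi)$.

\begin{proof}[Proof of Theorem~\ref{thm:dilatation}]
Let $f\colon F_K\to F_J$ be a smooth map homotopic to the composition
\[
F_K\hookrightarrow\wt X\xrightarrow{\ r\ }\wt E_J\simeq F_J,
\]
and let $L$ be a Lipschitz constant for $f$. Given a loop $\alpha$ in $F_J$, use \eqref{eq:onto} to choose a loop $\beta$ in $F_K$ freely homotopic to it in $\wt X$. With the appropriate choice of the generator $t$, we have free homotopies
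\[
\phi_K^n\beta\simeq t^n\beta\simeq t^n\alpha\simeq\phi_J^n\alpha
\]
in $\wt X$. Applying $r$ gives $f(\phi_K^n\beta)\simeq\phi_J^n\alpha$ in $F_J$. Thus $\ell(\phi_J^n\alpha)\le L\,\ell(\phi_K^n\beta)$ for all $n$, and \eqref{eq:growth} gives $\lambda(J)\le\lambda(K)$.
\end{proof}

\section{Finiteness of predecessors}\label{sec:finite}
We use two results on surface homeomorphisms. In the first, isotopies need not fix the boundary.

\begin{Thm}[\cite{Iva88}; see {\cite[Chapters~7 and~14]{FM12}}]\label{thm:classes}
On a compact connected oriented surface of negative Euler characteristic, the periodic mapping classes and the pseudo-Anosov mapping classes of dilatation at most $\Lambda$ fall into finitely many conjugacy classes.
\end{Thm}

Let $J$ be a nontrivial fibered knot with monodromy $\phi\colon F\to F$. Remove from $F$ an invariant neighborhood of the canonical reduction system, and call the component $R$ containing $\partial F$ the \textit{outermost piece}. Then $\phi(R)=R$, and $\phi|_R$ is freely isotopic to a periodic or pseudo-Anosov map $\psi$. The mapping torus $M$ of $\psi$ is a submanifold of $E_J$ containing $\partial E_J$.

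The suspension flow of $\psi$ has closed orbits on $\partial E_J$. Write their class as $a[\partial F]+b\mu$, where $\mu$ is the meridian of $J$. The ratio $c(J)=a/b$ is the \textit{fractional Dehn twist coefficient} \cite[Section~2]{KR13}.

\begin{Thm}[\cite{Gab97}, {\cite[Section~4]{KR13}}]\label{thm:twist}
Every nontrivial fibered knot $J\subset S^3$ has $|c(J)|\le1/2$.
\end{Thm}

Any uniform bound would serve; see \cite[Theorem~1]{HM18} for an independent one.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We induct on $g$, for all $\Lambda$ simultaneously. Only the unknot has genus $0$. Let $J$ be a nontrivial fibered knot with $g(J)\le g$ and $\lambda(J)\le\Lambda$, and keep the notation above. Let $W\subset S^3$ be the union of $M$ and the tubular neighborhood of $J$. Denote its boundary tori by $T_1,\dots,T_k$, where possibly $k=0$, and let $l_i$ be the slope of $\partial R$ on $T_i$.

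\smallskip
\textbf{Step 1}: There are finitely many possibilities for $(W,J,l_1,\dots,l_k)$.

We have $1-2g\le\chi(R)<0$ and $\lambda(\psi)\le\Lambda$. By Theorem~\ref{thm:classes}, we may take $(R,\psi)$ from a finite list. Fix it, together with the component $\partial F$ of $\partial R$. This determines $M$, its flow, and the slopes $l_i$. The pair $(W,J)$ is obtained by Dehn filling $M$ along $\mu$ and taking the core. The slopes meeting $\partial F$ once differ from one another by multiples of $[\partial F]$, and adding $[\partial F]$ to $\mu$ changes $a/b$ by $1$. By Theorem~\ref{thm:twist}, at most two of them can be the meridian.

\smallskip
\textbf{Step 2}: There are finitely many possibilities for the rest of $S^3$.

The torus $T_i$ separates $S^3$ into a side $V_i$ containing $W$ and a side $E_i$. The manifold $E_i$ is the mapping torus of $\phi^{w_i}|_{F_i}$, where $F_i$ is a component of $\overline{F\backslash R}$ and $w_i$ is its period under $\phi$. Reducing curves are essential, so $F_i$ is not a disk and $E_i$ is not a solid torus. By Alexander's theorem $V_i$ is a solid torus, and $E_i$ is the exterior of its core $C_i$.

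The fiber $F_i$ is connected, so it is dual to a generator of $H^1(E_i)\cong\Z$. Hence $C_i$ is a fibered knot with fiber $F_i$ and longitude $\partial F_i=l_i$. Since $\partial F_i$ is not parallel to $\partial F$, we have $g(C_i)<g$. Since $F$ contains $w_i$ disjoint copies of $F_i$, each of positive genus, we have $w_i\le g$. The Nielsen--Thurston pieces of $\phi^{w_i}|_{F_i}$ are among those of $\phi^{w_i}$, so
\[
\lambda(C_i)\le\lambda(J)^{w_i}\le\Lambda^g.
\]
By induction, each $C_i$ lies in a finite set of knots.

\smallskip
\textbf{Step 3}: There are finitely many possibilities for the gluings.

The longitude of $C_i$ is glued to $l_i$. The meridian of $C_i$ is glued to the slope generating the kernel of $H_1(T_i)\to H_1(V_i)$. Now $V_i=W\cup\bigcup_{j\ne i}E_j$, and each map $H_1(T_j)\to H_1(E_j)$ is onto with kernel generated by $l_j$. So Mayer--Vietoris gives
\[
H_1(V_i)=H_1(W)/\langle l_j:j\ne i\rangle.
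\]
The slope of the meridian is therefore determined by the data of Step~1. The images of these two slopes leave at most four isotopy classes of gluing maps $\partial E_i\to T_i$.

\smallskip
Thus the pair $(S^3,J)$ has finitely many possible homeomorphism types, and each of them determines $J$ up to mirror image and reversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Every $J\le_hK$ is fibered by Lemma~\ref{lem:free}. It has $g(J)\le g(K)$ by \eqref{eq:genus}, and $\lambda(J)\le\lambda(K)$ by Theorem~\ref{thm:dilatation}. By Theorem~\ref{thm:bounded}, only finitely many knots meet these conditions.
\end{proof}

\end{document}
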